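\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\chH}{\check{\mathcal H}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bR}{\mathbf R}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\D}{\partial}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
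\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{cexam}[theo]{Counterexample}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Curved Slow MHD Shocks in the Small Viscosity Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that curved slow shocks of compressible magnetohydrodynamics (MHD) are limits of smooth solutions of the viscous, resistive equations when their profiles satisfy the uniform Evans condition. Slow shocks lie outside the theory of Gu\`es, M\'etivier, Williams and Zumbrun, because viscosity couples incoming and outgoing Alfv\'en waves and smooth K-families of symmetrizers do not exist. We use flux freezing to straighten the set where the characteristics cross, and construct symmetrizers which are singular on that set. The linear estimate holds for a general class of symmetric systems. An example shows that, without a geometric hypothesis on the crossing, the uniform Evans condition allows growth like $\exp(c\eps^{-1/3}t)$. Finally we answer, in two space dimensions, a question of the same authors: there are slow MHD shocks which are uniformly stable in the sense of Majda and whose viscous profiles are unstable at all long wavelengths.
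\end{abstract}

\tableofcontents

\section{Introduction}

The small viscosity limit for a multidimensional shock is studied in three stages. One finds planar viscous profiles. One examines their spectra by means of an Evans function. One then shows that spectral stability at each point of a curved front makes the front a limit of viscous solutions. Building on \cite{Ma,MZ1}, the last stage was carried out in \cite{GMWZ1,GMWZ2} for characteristics of constant multiplicity, as in gas dynamics. It was extended in \cite{GMWZ3,GMWZ4} to a class with variable multiplicities which contains fast MHD shocks. Our subject is the case left open there, that of slow shocks.

The equations of isentropic MHD, for $X=(y,X_3)\in\TT^2\times\RR$, are
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\D_t\rho+\dv(\rho\bu)=0,\\
&\rho(\D_t+\bu\cdot\nabla)\bu+\nabla p(\rho)+H\times\curl H=\eps(\nu\Delta\bu+\nu'\nabla\dv\bu),\\
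&(\D_t+\bu\cdot\nabla)H+H\dv\bu-H\cdot\nabla\bu=\eps\mu\Delta H,
\end{aligned}\right.
\end{equation}
with $c^2=p'(\rho)>0$, $\nu,\mu>0$ and $\nu'\ge0$. When the first equation is multiplied by $c^2/\rho$, this is a symmetric $7\times7$ system for $u=(\rho,\bu,H)$. It propagates the constraint $\dv H=0$. Let $w>0$ be the normal velocity of the fluid relative to a front, $H_n$ the normal field, and $c_s$ the slow speed in the normal direction. A slow Lax shock satisfies $c_s^-<w_-<|H_n|/\sqrt{\rho_-}$ upstream and $w_+<c_s^+$ downstream. As in \cite[Lemma 8.2]{GMWZ3}, we exclude two degenerate cases by asking that, on both sides,
\begin{equation}\label{nondeg}
|H|^2\ne\rho c^2,\qquad w^2(\rho c^2+|H|^2)\ne c^2H_n^2 .
\end{equation}

Five characteristics coincide on the set
\begin{equation}\label{cross}
\tau+\bu\cdot\xi=0,\qquad H\cdot\xi=0 .
\end{equation}
At a slow shock, one of the two Alfv\'en waves among them travels toward the front and the other away from it. Viscosity couples the two unless $\nu=\rho\mu$. The space of decaying modes then has no limit at zero frequency, and there is no smooth K-family of symmetrizers \cite[Proposition 6.5 and Section 8]{GMWZ3}. That paper leaves two questions. Can nonsmooth symmetrizers be made to work for variable coefficients, so that slow shocks are covered? And can the coupling destabilize a physical slow shock which is uniformly stable for the inviscid equations? Our main result answers the first.

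\begin{theo}\label{main}
Let $u^0$ solve \eqref{mhd} with $\eps=0$ and $\dv H=0$, for $t$ in a neighborhood of $[0,T]$. Suppose that $u^0$ has positive density, is constant for large $\pm X_3$, and is smooth up to a smooth front $X_3=\psi^0(t,y)$, across which it has a slow Lax shock satisfying \eqref{nondeg}. Suppose that these shocks have a smooth family of viscous profiles $W(t,y,z)$ satisfying the uniform Evans condition of Definition~$\ref{defE}$.

Then for every $M$ and all small $\eps>0$, \eqref{mhd} has a smooth solution $u^\eps$ on $[0,T]$, with $\dv H^\eps=0$, which differs by $O(\eps^M)$ in $L^\infty_tH^M$ from a two-scale expansion with outer term $u^0$ and inner term $W$. In particular
$$\sup_{0\le t\le T}\|u^\eps(t)-u^0(t)\|_{L^2}\le C\eps^{1/2},$$
and $u^\eps-u^0=O(\eps)$ uniformly at any fixed distance from the front.
\end{theo}

There is no restriction on the amplitude of the shock or on the ratio $\mu/\nu$. The proof rests on three observations.

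$\bullet$ The vector fields $\D_t+\bu\cdot\nabla$ and $\rho^{-1}H\cdot\nabla$ commute in an ideal flow; this is flux freezing. By the jump conditions, the surfaces which they generate meet the front along the same curves from both sides. So there are coordinates in which \eqref{cross} becomes the \emph{fixed} set $\tau=\xi_d=0$.

$\bullet$ The decaying space becomes smooth after this set is blown up, as noted for a $2\times2$ model in \cite[Section 6.3]{GMWZ3}. Because the set is fixed, derivatives of the resulting singular symbols in the space-time variables cost nothing. The symbols then belong to a pseudodifferential calculus with gain $1/\gamma$.

$\bullet$ The singular symbols are applied only to the crossing block and on the front, so they never have to be commuted with the other waves.

The linear estimate, Theorem~\ref{thlin}, uses nothing else about MHD. It requires neither the decoupling condition of \cite{GMWZ3} nor smooth diagonalizability at the crossing. Some hypothesis on the geometry of the crossing is needed, however, even when the first order part is diagonal.

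\begin{cexam}\label{cex}
On $\{x>0,\ y\in\TT\}$ consider
\begin{equation}\label{shear}
\left\{\begin{aligned}
&\D_tu_1+\D_xu_1+(\sin x)\D_yu_1=\eps\Delta u_1,\\
&\D_tu_2-\D_xu_2+(\sin x)\D_yu_2=\eps\Delta u_2+\eps b\,\D_y^2u_1,
\end{aligned}\right.
\end{equation}
with $u_1=u_2$ and $\D_xu_2=0$ on $x=0$. For every $b>0$ this system is symmetric dissipative, and the problem frozen at the boundary satisfies the uniform Evans condition at all frequencies. For some $b>0$ and a sequence $\eps\to0$, it has $L^2$ solutions which grow like $\exp(c\,\eps^{-1/3}t)$, $c>0$.
\end{cexam}

Here the crossing set $\{\xi=0,\ \tau+\eta\sin x=0\}$ is not involutive and cannot be straightened. M\'etivier \cite{Me} showed that the uniform Lopatinski condition can be insufficient for inviscid symmetric systems with variable coefficients. In \eqref{shear} the inviscid problem is well posed, and the instability comes from viscosity.

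Our last result concerns the second question. It also bears on the question of \cite{ZS,BMZ} whether viscosity can hasten the onset of instability in a physical model.

\begin{theo}\label{thinst}
Consider \eqref{mhd} for an isothermal gas, $p=c^2\rho$, in two space variables $(y,x)\in\RR^2$, with $\bu,H\in\RR^3$. For any $c,\nu,\mu>0$ and $\nu'\ge0$ there is a planar slow Lax shock with a transversal viscous profile such that:

i) the shock satisfies the uniform Lopatinski condition;

ii) for some $\sigma_0>0$ and all small $\eta\ne0$, the equations with $\eps=1$, linearized about the profile, have a solution $e^{\lambda t+i\eta y}v(x)$ with $v\in L^2\setminus\{0\}$, divergence free magnetic field, and $\lambda=(\sigma_0+o(1))\eta^2$.
\end{theo}

Thus the equivalence of \cite{ZS,Ro}, between low-frequency viscous stability and inviscid stability together with transversality, is false for slow shocks.

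\begin{rem}
The Evans condition is a hypothesis in Theorem~\ref{main}, as in \cite{GMWZ1,GMWZ2,GMWZ3,GMWZ4}, and we do not verify it. The computations of \cite{BMZ} indicate spectral stability for some parallel slow shocks. Theorem~\ref{thinst} is two-dimensional; we do not know whether the same phenomenon occurs for a shock which is uniformly stable in three dimensions. The inviscid theory for slow shocks is due to M\'etivier and Zumbrun \cite{MZ2}. For constant coefficients and planar waves with variable multiplicities, see \cite{GMWZ5,Ng}.
\end{rem}

\section{Spectral stability}

\subsection{Structural assumptions}

Write $q=(t,y)\in\RR\times\TT^{d-1}$, $p=(q,x)$ and $\D_d=\D_x$. We consider $N\times N$ operators
\begin{equation}\label{defL}
\cL=A_0\D_t+\sum_{j=1}^dA_j\D_j-\eps\sum_{j,k=1}^dB_{jk}\D_j\D_k+\eps^{-1}E .
\end{equation}
Each coefficient is real and has the form $a(p,x/\eps)+\eps a^\eps(p)$. The \emph{leading part} $a(p,z)$ is smooth, independent of $t$ for large $\pm t$ and of $x$ for large $\pm x$. As $z\to\pm\infty$ it tends to $a^\pm(p)$ at an exponential rate, with all derivatives. The functions $\D_q^\alpha(\eps\D_x)^ka^\eps$ are bounded uniformly in $\eps$. Put $A(\xi)=\sum\xi_jA_j$ and $B(\xi)=\sum\xi_j\xi_kB_{jk}$, and split the unknown as $v=(v^1,v^2)\in\CC\times\CC^{N-1}$.

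\begin{ass}\label{assH}
\textup{(H1)} For the coefficients and for their leading parts: $A_0\ge c$ is symmetric and block diagonal; $B_{jk}=\diag(0,B^{22}_{jk})$ with $\re B^{22}(\xi)\ge c|\xi|^2$; $A^{12}_j={}^tA^{21}_j$; $|A^{21}(\xi)|\ge c|\xi|$; and $|A_d^{11}|\ge c$ at $x=0$.

\textup{(H2)} $E^\pm=0$, the $A_j^\pm$ are symmetric, and $A_d^\pm$ is invertible at $x=0$.

\textup{(H3)} For small $\pm x\ge0$ and $\eta\in\RR^{d-1}\setminus\{0\}$, the dimension of $\ker A^\pm(p,\eta,0)$ is independent of $(p,\eta)$, and the quadratic form $A^\pm_d$ is nondegenerate on this kernel. At $x=0$, every real root of $\det(\tau A_0^\pm+A^\pm(\xi))$ with $(\tau,\xi_d)\ne0$ either has locally constant multiplicity or is totally nonglancing, that is, the form $A_d^\pm$ is definite on $\ker(\tau A_0^\pm+A^\pm(\xi))$.
\end{ass}

The new hypothesis is the first half of (H3). It allows $A_d^\pm$ to be indefinite on the kernel, and it puts no condition on the viscous coupling there.

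\subsection{The Evans function and the main estimate}

Let $\zeta=(\tau,\eta,\gamma)$, always with $\gamma\ge0$. Replace the coefficients in $\eps\cL$ by their leading parts, and replace $(\eps\D_t,\eps\D_y,\eps\D_x)$ by $(\gamma+i\tau,i\eta,\D_z)$. For small $|x|$ the resulting ordinary differential equation is a system
\begin{equation}\label{ode}
\D_zU=G(p,z,\zeta)U,\qquad U=(v,\D_zv^2)\in\CC^{2N-1}.
\end{equation}
For $\zeta\ne0$ the limits $G^\pm$ have no imaginary eigenvalues. At $x=0$, let $\EE_\pm(q,\zeta)$ be the space of values $U(0)$ of solutions which decay as $z\to\pm\infty$. The dimensions of $\EE_+$ and $\EE_-$ add up to $2N-1$ \cite[Lemma 2.12]{GMWZ3}. The \emph{Evans function} is $D(q,\zeta)=|\det(\EE_+,\EE_-)|$, computed with orthonormal bases.

\begin{ass}\label{assR}
\textup{(H4)} At $x=0$, $\zeta=0$, \eqref{ode} has a nonzero solution $\bR(q,z)$ which is smooth, independent of $t$ for large $\pm t$, and exponentially decaying as $|z|\to\infty$, with all derivatives.
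\end{ass}

For a shock, $\bR$ comes from the derivative of the profile.

\begin{defi}\label{defE}
The uniform Evans condition holds if $D(q,\zeta)\ne0$ for all $\zeta\ne0$, and $D(q,\zeta)\ge c|\zeta|$ for $0<|\zeta|\le1$, with $c>0$ independent of $q$.
\end{defi}

Let $\cL^\gamma=e^{-\gamma t}\cL e^{\gamma t}$. We write $\|\cdot\|$ for the norm of $L^2(dq\,dx)$, and $|\cdot|_0$ for that of $L^2(dq)$. The space $H^s_\eps$ is the Sobolev space in $(y,x)$ defined with the derivatives $\eps\D$, and $\|\cdot\|_s$ is the norm of $L^2_tH^s_\eps$.

\begin{theo}\label{thlin}
Assume \textup{(H1)--(H4)} and the uniform Evans condition, and let $x_1>0$. There are $\eps_0,\gamma_0,C$ such that for $\eps\le\eps_0$, $\gamma\ge\gamma_0$ and $v\in H^\infty$,
\begin{equation}\label{mainest}
\eps^{1/2}\|v\|+\|v\|_{L^2(|x|\ge x_1)}\le C\|\cL^\gamma v\|_3 .
\end{equation}
\end{theo}

The factor $\eps^{1/2}$ reflects the displacement of the front.

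\subsection{The reduced low-frequency problem}\label{secred}

By the conjugation lemma of \cite{MZ1} and \cite[Lemmas 2.10 and 2.12]{GMWZ3}, for small $|x|$ and $|\zeta|$ there are matrices $T_\pm(p,z,\zeta)$ on $\pm z\ge0$, bounded with their inverses and all derivatives, such that $U=T_\pm Z$ turns \eqref{ode} into
$$\D_zZ=\diag(\cH_\pm,P_\pm)Z,\qquad Z=(u_H,u_P)\in\CC^N\times\CC^{N-1}.$$
Here $P_\pm$ has no spectrum near $i\RR$, $\cH_\pm=O(|\zeta|)$, and the functions $v=e^{z\cH_\pm}u_H$ solve the equation with coefficients $a^\pm$. (Conjugators of $G$ to $G^\pm$ solve a linear equation and tend to the identity at infinity, so local choices can be patched by a partition of unity in $p$.) At $x=z=0$, put $\FF_\pm=T_\pm^{-1}\EE_\pm$.

Following \cite{GMWZ1}, we treat the front as an extra unknown, fixed by an extra boundary condition. Choose $\ell(q)$ with $\ell\cdot\bR(q,0)=1$. Write
$$\big(G(p,z,\zeta)-G(p,z,0)\big)\bR=K(p,z,\zeta)\zeta ,$$
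with $K$ smooth and exponentially decaying in $z$. There are smooth, exponentially decaying matrices $Y_\pm$ on $\pm z\ge0$ with $\D_zY_\pm=GY_\pm+K$. Indeed, after conjugation, integrate the decaying parabolic components from $0$ and the others from infinity. For $\Psi\in\CC^{d+1}$ define, at $x=z=0$,
\begin{equation}\label{defGamma}
\Gamma(q,\zeta)(Z_+,Z_-,\Psi)=(U_+-U_-,\ \ell\cdot U_+),\qquad U_\pm=T_\pm Z_\pm+Y_\pm\Psi .
\end{equation}
We use polar coordinates $\zeta=\vr\hat\zeta$, $|\hat\zeta|=1$.

\begin{lem}\label{lemG}
Assume the uniform Evans condition. There is $C_0$ such that, for small $\vr>0$ and all $\mathbf Z=(Z_+,Z_-,m)$ with $m\in\CC$,
\begin{equation}\label{estG}
|\mathbf Z|^2\le C_0\Big(|\Gamma(Z_+,Z_-,m\hat\zeta)|^2+\sum_\pm\dist(Z_\pm,\FF_\pm)^2\Big).
\end{equation}
\end{lem}

\begin{proof}
We may suppose that $e_\pm=T_\pm Z_\pm\in\EE_\pm$. Let $(g_1,g_2)$ be the value of $\Gamma$. The functions $\bR+Y_\pm\zeta$ solve \eqref{ode} and decay, so their values $r_\pm$ at $z=0$ lie in $\EE_\pm$. The map $\mathcal J(U_+,U_-)=U_+-U_-$ on $\EE_+\times\EE_-$ has determinant of modulus $D$. The vector $r=(r_+,r_-)$ satisfies $|r|\approx1$ and $\mathcal Jr=O(\vr)$. Hence the map $(n,U')\mapsto\mathcal J(nr/\vr+U')$ on $\CC\times r^\perp$ is bounded, with determinant comparable to $D/\vr\ge c$. So it has a bounded inverse.

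Write $e+mr/\vr=nr/\vr+U'$. The image of this vector under $\mathcal J$ is $g_1$, so $|n|+|U'|\ls|g_1|$. With $k=(n-m)/\vr$ we have $e=U'+kr$ and $m=n-\vr k$. Therefore $g_2=k(1+O(\vr))+O(|g_1|)$. This bounds $k$, then $e$ and $m$.
\end{proof}

Even without the Evans condition, a nonzero solution of $\Gamma(Z_+,Z_-,m\hat\zeta)=0$ with $Z_\pm\in\FF_\pm$ gives a nonzero solution of \eqref{ode} which decays at both ends. Its initial value is $e_\pm+mr_\pm/\vr$.

The profile is \emph{transversal} if $\bR$ spans the decaying solutions at $\zeta=0$. Equivalently, $\Gamma(q,0)$ is injective on the decaying parabolic modes, those with $u_H=0$ and $\Psi=0$. In this case, for small $\zeta$, let $\mathbf b(q,\zeta)(u_+,u_-,\Psi)$ be the class of $\Gamma((u_+,0),(u_-,0),\Psi)$ modulo the image of these modes. For a Lax shock there are $N-1$ decaying hyperbolic modes, hence $N$ decaying parabolic modes, and $\mathbf b$ has $N$ components. Letting $\vr\to0$ in \eqref{estG} with $\hat\gamma>0$ fixed, we get the following form of a result of \cite{ZS}.

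\begin{cor}\label{corZS}
The uniform Evans condition implies that the profile is transversal, and that the inviscid problem with transmission conditions $\mathbf b(q,0)$ satisfies the uniform Lopatinski condition.
\end{cor}

\section{Symmetrizers}

\subsection{Symbols}

Fix $\delta>0$. Let $\vartheta$ be a smooth radial truncation: $\vartheta(\zeta)=\zeta$ for $|\zeta|\le2\delta$, and elsewhere $\vartheta(\zeta)$ is a positive multiple of $\zeta$ with length in $[2\delta,3\delta]$, equal to $3\delta$ for $|\zeta|\ge4\delta$. For $1\le\gamma\le2\delta/\eps$ put $\zeta_\eps=(\tau_\eps,\eta_\eps,\gamma_\eps)=\eps^{-1}\vartheta(\eps\zeta)$ and
$$\Lambda_0=|\zeta_\eps|,\qquad\Lambda=(\tau_\eps^2+\gamma_\eps^2+\eps^2\Lambda_0^4)^{1/2},\qquad\vp=(\gamma_\eps+\eps\Lambda_0^2)^{1/2}.$$
Then $\gamma\ls\vp^2\ls\Lambda\ls\Lambda_0\ls\eps^{-1}$, and $\vp^2,\Lambda,\Lambda_0$ are uniformly Lipschitz in $(\tau,\eta)$.

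For $w=\Lambda_0$ or $\Lambda$, let $S^k(w)$ be the class of symbols with $|\D_p^\beta\D^\alpha_{\tau,\eta}a|\ls w^{k-|\alpha|}$, uniformly in $\eps$ and $\gamma$. Let $\Op(a)$ be the standard quantization in $q$. Functions of $\zeta$ alone also denote Fourier multipliers. Since $w$ is Lipschitz, the metric $dq^2+w^{-2}(d\tau^2+d\eta^2)$ is slowly varying and temperate, and $\vp$ is an admissible weight for it. We use the following facts \cite[Sections 18.5 and 18.6]{Ho}.

$\bullet$ Products and adjoints are given by the products and adjoints of the symbols, with errors of one order lower.

$\bullet$ Operators of order $0$ are bounded on $L^2$ and on $\vp^{\pm1}L^2$. Those of order $-1$ have norm $O(1/\gamma)$.

$\bullet$ If $a\in S^1(w)$ is a nonnegative Hermitian matrix, then $\re\Op(a)\ge-C$. This is the sharp G\aa rding inequality.

Note that $S^0(\Lambda_0)\subset S^0(\Lambda)$. For smooth functions of $(p,z,\vartheta(\eps\zeta))$ the errors in the calculus are $O(\eps)$.

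\subsection{Block reductions}

We treat the side $x\ge0$ and drop the sign; the other side follows by reflection. Write $\cH=\vr\chH(p,\hat\zeta,\vr)$. Substituting $e^{z\cH}$ in the equation gives
\begin{equation}\label{quad}
-A_d\chH=(\hat\gamma+i\hat\tau)A_0+iA(\hat\eta,0)+\vr\big(B(\hat\eta,0)-iB'\chH-B_{dd}\chH^2\big),
\end{equation}
where $B'=\sum_{j<d}\hat\eta_j(B_{jd}+B_{dj})$. A \emph{base point} is a point $(p,\hat\zeta,\vr)$ with $x=\vr=0$. Near it, $\chH$ splits smoothly into blocks $\chH_k$, one for each eigenvalue at the base point. Thus $\chH V_k=V_k\chH_k$, and $V=(V_k)_k$ is invertible. Let $\EE_k^-$ be the stable space of $\chH_k$ for $\vr>0$.

The block of the eigenvalue $0$ at a base point with $\hat\tau=\hat\gamma=0$ is called the \emph{crossing block}. For this block we write $(\hat\tau,\hat\gamma,\vr)=r\omega$, with $\omega$ in the quarter sphere $\{|\omega|=1,\ \omega_2\ge0,\ \omega_3\ge0\}$.

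\begin{lem}\label{lemloc}
For each base point, each block and each $\kappa$, there is a Hermitian matrix $\Sigma_k$, defined in a neighborhood, such that for $\vr>0$
\begin{equation}\label{symloc}
\re\Sigma_k\chH_k\ge c(\hat\gamma+\vr),\qquad(\Sigma_ku,u)\ge\kappa\dist(u,\EE_k^-)^2-|u|^2 .
\end{equation}
It is smooth, except for the crossing block, where it is a smooth function of $(p,\hat\eta/|\hat\eta|,r,\omega)$. The crossing block vanishes at $r=0$, for all $p$.
\end{lem}

\begin{proof}
In each case it suffices to obtain the second inequality with $-C|u|^2$, where $C$ is independent of $\kappa$.

{\bf a)} For an eigenvalue off the imaginary axis, or one which comes from a root of constant multiplicity, there is a smooth K-family; see \cite{MZ1} and \cite[Proposition 3.10, Theorems 3.8, 3.13 and 4.25]{GMWZ3}. This means that there are fixed complementary projectors $\Pi^\pm$, with $\operatorname{rank}\Pi^-=\dim\EE_k^-$, such that for each $\kappa$ some smooth $\Sigma_k$ satisfies the first inequality and $(\Sigma_ku,u)\ge\kappa|\Pi^+u|^2-2|\Pi^-u|^2$ near the base point. The first inequality makes $\Sigma_k$ nonpositive on $\EE_k^-$. Hence $\EE_k^-$ is a graph of slope $O(\kappa^{-1/2})$ over the range of $\Pi^-$, and $\kappa\dist(u,\EE^-_k)^2\ls\kappa|\Pi^+u|^2+|u|^2$.

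{\bf b)} In the remaining cases, $\hat\gamma=0$ at the base point, the eigenvalue is $i\xi_d$, and $A_d$ is nondegenerate on $\mathcal K=\ker(\hat\tau A_0+A(\hat\eta,\xi_d))$. The eigenvalue is semisimple, because a Jordan chain would give a vector $e\in\mathcal K$ with $A_de\perp\mathcal K$. So $V_k$ spans $\mathcal K$ at the base point. As in \cite{MZ2}, put $\Sigma_0=-V_k^*A_dV_k$. By \eqref{quad},
$$\re\Sigma_0\chH_k=\hat\gamma\,V_k^*A_0V_k+\vr\,\mathcal B,$$
where $\mathcal B=\re V_k^*B(\hat\eta,\xi_d)V_k$ at the base point. By (H1), no nonzero $v\in\mathcal K$ has $v^2=0$, so $\mathcal B>0$. Thus $\Sigma_0$ satisfies the first inequality in \eqref{symloc}. If the root is totally nonglancing, $\Sigma_0$ is definite. We take $\kappa\Sigma_0$ if it is positive, and $\Sigma_0$ if it is negative.

{\bf c)} Consider the crossing block. By (H3), at every nearby point with $r=0$ the kernel of $\chH$ has dimension equal to the size of the block. So $\chH_k=0$ there, and $M=r^{-1}\chH_k$ is smooth in $(p,\hat\eta/|\hat\eta|,r,\omega)$. Since $V_k^*A(\hat\eta,0)V_k=O(r^2)$, \eqref{quad} gives
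\begin{equation}\label{model}
\Sigma_0M=(\omega_2+i\omega_1)V_k^*A_0V_k+\omega_3V_k^*B(\hat\eta,0)V_k\qquad\text{at }r=0 .
\end{equation}
If $\omega_2+\omega_3>0$, the real part is positive. Then $M$ has no imaginary eigenvalue, and $\Sigma_0$ is positive on its unstable space and negative on its stable space.

If $\omega=(\pm1,0,0)$, then $M=\pm i\Sigma_0^{-1}V_k^*A_0V_k$. The eigenvalues of $\Sigma_0^{-1}V_k^*A_0V_k$ are real and nonzero. Grouping them by sign gives two spectral subspaces, on which $\Sigma_0$ is positive and negative respectively. These subspaces continue smoothly to nearby $\omega$. By the sign of $\Sigma_0$, they are the unstable and stable spaces when $\omega_2+\omega_3>0$.

By compactness, we obtain spectral projectors $\Pi^\pm$ of $M$ which are smooth for all $\omega$ and small $r$, with $\pm\Sigma_0\ge c$ on the range of $\Pi^\pm$. By b), the range of $\Pi^-$ is $\EE_k^-$. Take
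$$\Sigma_k=\kappa(\Pi^+)^*\Sigma_0\Pi^++(\Pi^-)^*\Sigma_0\Pi^- .$$
Since $\Pi^\pm$ commute with $\chH_k$, both inequalities follow.
\end{proof}

\subsection{The half-space estimate}

For a small $x_0$, we replace the slow variable $x$ in the symbols by a smooth function of $x$ which has the same sign, equals $x$ for $|x|\le x_0$, and has values in $[-2x_0,2x_0]$. Put $\cH_\eps=\eps^{-1}\cH(p,\vartheta(\eps\zeta))\in S^1(\Lambda_0)$.

\begin{prop}\label{prophalf}
Let $\kappa$ be given, and let $\delta$ and $x_0$ be small enough. There is a Hermitian $\Sigma(q,\zeta)\in S^0(\Lambda)$ with
$$(\Sigma u,u)\ge\kappa\dist(u,\EE^-)^2-|u|^2,$$
where $\EE^-$ is the stable space of $\cH_\eps$ at $x=0$, such that the following holds. For large $\gamma$, every $L^2$ solution of $\D_xu=\Op(\cH_\eps)u+F$ on $x>0$, with $F\in L^2$, satisfies
\begin{equation}\label{half}
\re(\Op(\Sigma)u(0),u(0))+c\|\vp u\|^2\le C\|\vp^{-1}F\|^2+C\gamma^{-1}|u(0)|_0^2 .
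\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemloc} with a larger $\kappa$, and divide by a constant, so that $(V^{-1})^*\diag(\Sigma_k)V^{-1}$ has the required lower bound near each base point. Take finitely many such neighborhoods, and real cutoffs $\chi_j(q,\hat\zeta)$ with $\sum\chi_j^2=1$. Take cutoffs $\chi_j'$ equal to $1$ near the support of $\chi_j$. For small $\delta$ and $x_0$, the local symbols are defined on the support of $\chi_j'$ for all $x$, with $\vr=\eps\Lambda_0$. Put
$$\Sigma=\sum_j\chi_j^2\,(V_j^{-1})^*\diag_k(\Sigma_{jk})V_j^{-1}\Big|_{x=0},\qquad(u_{jk})_k=\Op(\chi_jV_j^{-1})u .$$
The calculus for the weight $\Lambda_0$ gives
\begin{equation}\label{blockeq}
\D_xu_{jk}=\Op(h)u_{jk}+F_{jk},\qquad h=\chi_j'\Lambda_0\chH_{jk},
\end{equation}
with $\|\vp^{-1}F_{jk}\|\ls\|\vp^{-1}F\|+\gamma^{-1/2}\|u\|$. Put $\mathfrak s=\chi_j'\Sigma_{jk}$.

We claim that $\mathfrak s\in S^0(w)$ and $h\in S^1(w)$, with $w=\Lambda$ for a crossing block and $w=\Lambda_0$ otherwise. Only the first case needs checking. There $\Lambda=r\Lambda_0$. The coordinates $(r,\omega)$ do not depend on $p$, so derivatives in $p$ preserve the form of $\mathfrak s$, and also the vanishing of $h$ at $r=0$. Hence $\D_p^\beta\mathfrak s=O(1)$ and $\D_p^\beta h=O(\Lambda)$. Each derivative in $(\tau,\eta)$ costs at most $(r\Lambda_0)^{-1}$. This proves the claim.

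By \eqref{symloc}, $\re(\mathfrak sh)-c\chi_j'^2\vp^2$ is a nonnegative element of $S^1(w)$. Integrate $\D_x\re(\Op(\mathfrak s)u_{jk},u_{jk})$ over $x>0$ and use the sharp G\aa rding inequality. Since $\chi_j'=1$ near the support of $\chi_j$, we get
$$\re(\Op(\mathfrak s)u_{jk}(0),u_{jk}(0))+c\|\vp u_{jk}\|^2\ls\|u\|^2+\|\vp^{-1}F_{jk}\|\,\|\vp u_{jk}\| .$$
Now sum over $j,k$. The boundary terms add up to $\re(\Op(\Sigma)u(0),u(0))+O(\gamma^{-1})|u(0)|_0^2$. Moreover $\sum\|\vp u_{jk}\|^2\ge c\|\vp u\|^2-C\|u\|^2$, and $\|u\|^2\ls\gamma^{-1}\|\vp u\|^2$ is absorbed.
\end{proof}

\section{Proof of the main estimate}

We take $\kappa=2C_0$, with $C_0$ from Lemma~\ref{lemG}. We then fix $\delta$ and $x_0\le x_1$, and finally take $\gamma$ large and $\eps$ small. The \emph{spectrum} of a function is the support of its Fourier transform in $q$. The symbol $\fe$ stands for $e^{-\theta\langle x/\eps\rangle}$, for some $\theta>0$.

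\subsection{Low frequencies}

\begin{prop}\label{proplow}
If $v$ is supported in $|x|\le x_0$ and has spectrum in $\eps|\zeta|\le2\delta$, then
\begin{equation}\label{low}
\gamma\eps^{1/2}\|v\|+\gamma^{1/2}\|v\|_{L^2(|x|\ge x_0/4)}\ls\|\vp^{-1}\cL^\gamma v\| .
\end{equation}
\end{prop}

\begin{proof}
We write $O(1)$ and $O(\fe)$ for operators on $L^2(dq)$, depending on $x$, with norms of that size. All symbols are evaluated at $z=x/\eps$ and at the frequency $\vartheta(\eps\zeta)$.

{\bf a)} The truncations do not affect $U=(v,\eps\D_xv^2)$, so
$$\eps\D_xU=\Op(G)U+\eps F+\eps\,O(1)U,\qquad\|\vp^{-1}F\|\ls\|\vp^{-1}\cL^\gamma v\| .$$
Put $\psi=\eps\,\ell\cdot U|_{x=0}$ and $m=\Lambda_0\psi$, so that $|\psi|_0\ls\gamma^{-1}|m|_0$. The operators $\Op(T_\pm)$ are invertible for small $\eps$. Define $Z_\pm$ on $\pm x>0$ by
\begin{equation}\label{decomp}
U=\eps^{-1}\bR\psi+\Op(Y_\pm\hat\zeta)m+\Op(T_\pm)Z_\pm .
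\end{equation}
We have $(G(p,z,0)-G(q,0,z,0))\bR=\eps\,O(\fe)$, because $x=\eps z$, and $\eps|m|_0\ls|\psi|_0$. The equations for $\bR$, $Y_\pm$ and $T_\pm$ therefore give
\begin{equation}\label{eqZ}
\D_xZ_\pm=\eps^{-1}\Op\big(\diag(\cH_\pm,P_\pm)\big)Z_\pm+F'+O(1)Z_\pm+\eps^{-1}O(\fe)\psi ,
\end{equation}
with $\|\vp^{-1}F'\|\ls\|\vp^{-1}F\|$. Let $\mathbf Z=(Z_+(0),Z_-(0),m)$, and let $\mathbf\Gamma\in S^0(\Lambda_0)$ be the matrix of $\mathbf Z\mapsto\Gamma(Z_+,Z_-,m\hat\zeta)$. The continuity of $U$ and the definition of $\psi$ say exactly that $\Op(\mathbf\Gamma)\mathbf Z=0$.

{\bf b)} In the equation for $u_H$, remove the last term of \eqref{eqZ} by subtracting its primitive $u^\flat=O(\fe)\psi$ which vanishes at infinity. This creates the source $\Op(\cH_\eps)u^\flat$. Since $\Lambda_0/\vp\le\eps^{-1/2}$,
$$\|\vp^{-1}\Op(\cH_\eps)u^\flat\|+\|\vp u^\flat\|+|u^\flat(0)|_0\ls|\psi|_0 .$$
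So Proposition~\ref{prophalf} applies to $u_H$, with additional errors $O(\gamma^{-1})|\mathbf Z|_0^2$.

The block $P$ has a smooth symmetrizer $\Sigma_P$ with $\re\Sigma_PP\ge c$ and with the lower bound in \eqref{symloc}: solve the Lyapunov equation on its stable and unstable spaces. This gives \eqref{half} for $u_P$, with $\eps^{-1/2}$ in place of $\vp$. In that estimate the last term of \eqref{eqZ} contributes $O(|\psi|_0^2)$.

Let $\Sigma_\pm$ be the complete symmetrizers on the two sides. Absorbing the terms $O(1)Z_\pm$, we find
\begin{equation}\label{sum}
\sum_\pm\Big(\re(\Op(\Sigma_\pm)Z_\pm(0),Z_\pm(0))+c\|\vp Z_\pm\|^2\Big)\le C\|\vp^{-1}F\|^2+C\gamma^{-1}|\mathbf Z|_0^2 .
\end{equation}

{\bf c)} By \eqref{estG} and the choice of $\kappa$,
$$\diag(\Sigma_+,\Sigma_-,0)+2C_0\mathbf\Gamma^*\mathbf\Gamma-\mathrm{Id}\ge0 .$$
Multiplied by $\gamma$, this symbol lies in $S^1(\Lambda)$. The sharp G\aa rding inequality and $\Op(\mathbf\Gamma)\mathbf Z=0$ show that the boundary terms in \eqref{sum} add up to at least $(1-C/\gamma)|\mathbf Z|_0^2$. Hence
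$$\gamma|\psi|_0+|m|_0+\gamma^{1/2}\|Z_\pm\|\ls\|\vp^{-1}F\| .$$
By \eqref{decomp}, $\|U\|\ls\eps^{-1/2}|\psi|_0+\|Z_+\|+\|Z_-\|$. The first two terms of \eqref{decomp} are exponentially small for $|x|\ge x_0/4$. Since $\eps\gamma\le2\delta$, \eqref{low} follows.
\end{proof}

\subsection{The high-frequency analysis}

The next estimate combines Kawashima's compensation \cite{Ka} with a weight across the layer, as in \cite{Zu}.

\begin{lem}\label{lemdamp}
For $s\ge1$, $\gamma\ge0$, small $\eps$ and $f=\cL^\gamma v$, with all norms taken on $t\le t_1\le\infty$,
\begin{equation}\label{damp}
\eps^{1/2}\sup_t\|v(t)\|_{H^s_\eps}+\|v\|_s+\|v^2\|_{s+1}+\|\eps(\D_t+\gamma)v\|_{s-1}\ls\|v\|+\eps\|f\|_s .
\end{equation}
If $s>d/2+2$, this persists when $A_0$, the $A_j$ and $E$ are perturbed by $O(\eps^{1+d/2})$ in $L^\infty_tH^s_\eps$, provided \textup{(H1)} is preserved and $\D_tA_0$ stays bounded.
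\end{lem}

\begin{proof}
Rescale all variables by $\eps$, put $g=\eps f$, and write $|\cdot|_s$ for spatial Sobolev norms. Now $E$ and the derivatives of the coefficients are $O(\fe+\eps)$, for a fixed small $\theta$. Let $\beta(z)$ solve $\beta'=-K\fe\beta\,\mathrm{sgn}A_d^{11}|_{x=0}$ with $\beta(0)=1$. It is bounded above and below. Define
$$\mathcal E_1=\sum_{|\alpha|=s}(\beta A_0\D^\alpha v,\D^\alpha v),\qquad\mathcal E_2=\re\sum_{|\alpha|=s-1}\big(A_0^{22}\D^\alpha v^2,A^{21}(\nabla)\D^\alpha v^1\big).$$
Apply $\D^\alpha A_0^{-1}$ to the equation. In the derivative of $\mathcal E_1$ the top order terms containing $A^{12}$ and $A^{21}$ cancel, and we obtain
$$\begin{aligned}
(\D_t+2\gamma)\mathcal E_1&+c|\beta^{1/2}\nabla^{s+1}v^2|_0^2+(cK-C)|(\beta\fe)^{1/2}\nabla^sv^1|_0^2\\
&\le C_K\Big(\eps|v|_s^2+\big(|v^2|_s+|v|_{s-1}+|g|_s\big)\big(|v|_s+|v^2|_{s+1}\big)\Big),
\end{aligned}$$
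where $c$ and $C$ do not depend on $K$. Fix $K>C/c$. The equation for $v^2$ and the bound $|A^{21}(\xi)|\ge c|\xi|$ give, after one integration by parts in the term containing $\D_tv^1$,
$$(\D_t+2\gamma)\mathcal E_2+c|\nabla^sv^1|_0^2\ls|v^2|_{s+1}^2+|v|_{s-1}^2+|g|_s^2 .$$
Let $\mathcal E=\mathcal E_1+c_1\mathcal E_2+C_1|v|_0^2$, with $c_1$ small and $C_1$ large, so that $\mathcal E\approx|v|_s^2$. By interpolation of $|v^2|_s$ and $|v|_{s-1}$,
$$(\D_t+2\gamma)\mathcal E+c\big(|v|_s^2+|v^2|_{s+1}^2\big)\ls|v|_0^2+|g|_s^2 .$$
Integrate in time, and read $(\D_t+\gamma)v$ from the equation. The perturbations in the last statement are $O(\eps)$ in $H^s$ after rescaling. By the usual commutator estimates they add only $O(\eps)(|v|_s^2+|v^2|_{s+1}^2)$.
\end{proof}

\subsection{Medium frequencies and conclusion}

\begin{lem}\label{lemmed}
If $v$ has spectrum in $\eps|\zeta|\ge\delta$, then $\|v\|\ls\eps\|\cL^\gamma v\|_1$ for small $\eps$.
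\end{lem}

\begin{proof}
Let $\mathcal M$ be the left side of \eqref{damp} for $s=1$, without its first term. Let $\chi(\eps\zeta)$ be a cutoff equal to $1$ for $\delta\le\eps|\zeta|\le R$ and supported in $\delta/2\le\eps|\zeta|\le2R$. Then $\|v\|\le\|\chi v\|+C\mathcal M/R$.

Take a partition of unity $\sum\theta_j^2=1$ on cubes of side $\eps^{1/2}$ in $(q,x)$. On a cube within distance $\eps^{1/2}$ of $x=0$, freeze the coefficients of $\eps\cL^\gamma$ at $a(q_j,0,x/\eps)$. On the other cubes freeze them at $a^\pm(p_j)$. Call the frozen operators $L_j$. They commute with $\chi$, and
$$\|\chi w\|\le C_R\|L_jw\| .$$
For the first kind this follows from $D\ne0$, exponential dichotomies and compactness. For the second kind, let $g$ be the symbol at the frequency $(\lambda,\xi)$ applied to $w$. By (H1) and (H2),
$$\gamma|w|^2+|\xi|^2|w^2|^2\ls|g||w|,\qquad|\xi||w^1|\ls|g|+(|\lambda|+|\xi|+|\xi|^2)|w^2| .$$
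These bound $w$ by $g$ for large $\xi$. For bounded $\xi$ they show that the symbol is invertible unless $\lambda=\xi=0$.

The errors due to freezing, and the commutators of $\theta_j$ with $\chi$ and with $\eps\cL^\gamma$, are $O(\eps^{1/2})\mathcal M$ after summing their squares over $j$. Thus
$$\|v\|\le C_R\big(\eps\|\cL^\gamma v\|+\eps^{1/2}\mathcal M\big)+C\mathcal M/R .$$
Use \eqref{damp}, and take $R$ large and then $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thlin}$]
If $\eps\gamma>2\delta$, Lemma~\ref{lemmed} applies to $v$. Suppose that $\eps\gamma\le2\delta$. Put $f=\cL^\gamma v$ and
$$\mathcal X=\eps^{1/2}\|v\|,\qquad\mathcal F=\gamma^{-1/2}\|f\|_3 .$$
Let $\chi(\eps\zeta)$ equal $1$ for $\eps|\zeta|\le\delta$ and vanish for $\eps|\zeta|\ge2\delta$. Write $v_0=\chi v$ and $v_1=v-v_0$. By \eqref{damp}, $\|[\cL^\gamma,\chi]v\|_1\ls\|v\|+\eps\|f\|_3$. Up to $O(\eps^\infty)$, this commutator has spectrum in $\eps|\zeta|\ge\delta/2$, where $\vp\approx\eps^{-1/2}$. With Lemma~\ref{lemmed}, this gives
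\begin{equation}\label{e1}
\|\vp^{-1}[\cL^\gamma,\chi]v\|+\eps^{-1/2}\|v_1\|\ls\mathcal X+\mathcal F .
\end{equation}

Let $\theta_0(x)$ equal $1$ for $|x|\le x_0/2$ and vanish for $|x|\ge x_0$. Let $\theta_1(x)$ equal $1$ for $|x|\ge x_0/2$ and vanish for $|x|\le x_0/4$. Let $\mathcal Y_0$ be the left side of \eqref{low} for $\theta_0v_0$, and put $\mathcal Y_1=\gamma^{1/2}\|\theta_1v\|+\eps^{1/2}\|\theta_1\nabla v^2\|$. The commutator $[\cL^\gamma,\theta_0]$ is supported where $\theta_1=1$. So Proposition~\ref{proplow} and \eqref{e1} give
$$\mathcal Y_0\ls\mathcal X+\mathcal F+\gamma^{-1/2}\mathcal Y_1 .$$
On the support of $\theta_1$ the coefficients have bounded derivatives, $E=O(\eps)$, and the $A_j$ are symmetric up to $O(\eps)$. Taking the scalar product of the equation with $\theta_1^2v$ yields
$$\mathcal Y_1\ls\mathcal F+\|v\|_{L^2(x_0/4\le|x|\le x_0/2)}\ls\mathcal F+\gamma^{-1/2}\mathcal Y_0+\|v_1\| .$$
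Hence $\mathcal Y_0+\mathcal Y_1\ls\mathcal X+\mathcal F$. Finally $\gamma\mathcal X\ls\mathcal Y_0+\mathcal Y_1+\gamma\eps^{1/2}\|v_1\|\ls\mathcal X+\mathcal F$. For large $\gamma$ we absorb $\mathcal X$ and obtain \eqref{mainest}.
\end{proof}

\begin{cor}\label{corcausal}
If $v$ vanishes for $t\le t_0$ and $t_1-t_0$ is bounded, then $\|v\|\ls\eps^{-1/2}\|\cL v\|_3$, with norms taken on $t\le t_1$.
\end{cor}

\begin{proof}
Fix $\eps$. Let $S$ be the forward solution operator of $\cL$, and $S_\gamma=e^{-\gamma t}Se^{\gamma t}$. By the standard energy estimate, $S_\gamma$ is bounded on $L^2_tH^3_\eps$ for $\gamma$ large, depending on $\eps$. Suppose that it is bounded for some $\gamma\ge\gamma_0$. By \eqref{damp} it maps $C_0^\infty$ into $H^\infty$. So by \eqref{mainest} and \eqref{damp} its norm is at most $C\eps^{-1/2}$. The series $\sum_n((\gamma-\gamma')S_\gamma A_0)^nS_\gamma$ then converges for $|\gamma-\gamma'|\le c\eps^{1/2}$. It is a forward solution operator for $\cL^{\gamma'}$, so it equals $S_{\gamma'}$. In finitely many steps we reach $\gamma_0$. Apply the bound for $S_{\gamma_0}$ to $\cL v$, extended by zero for $t>t_1$.
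\end{proof}

\section{Application to magnetohydrodynamics}

We prove Theorem~\ref{main}. Let $\cN_\eps(u,\psi)$ be the symmetric form of the operator \eqref{mhd}, written in the variables $(t,y,x)$ with $x=X_3-\psi(t,y)$. The Evans condition refers to its linearization about $W(q,x/\eps)$, with $\psi=\psi^0$. Assumptions (H1) and (H2) hold with $v^1$ the density component, and (H4) holds with $\bR$ given by $\D_zW$. Fix $T_1>0$ such that $u^0$ is defined near $[-T_1,T]$.

\subsection{Approximate solutions}

\begin{lem}\label{lemRH}
For a transversal profile of a Lax shock, $\mathbf b(q,0)=0$ is equivalent to the linearized Rankine--Hugoniot conditions, including the one for $[H_n]=0$.
\end{lem}

\begin{proof}
An element of $\ker\mathbf b(q,0)$ gives a bounded solution of the profile equation, linearized with respect to the state and to the normal and speed of the front. The limits of this solution are $u_\pm$. Let $h$ be the corresponding variation of $H_n$. The normal part of the induction equation has the form $h''=kh'$, with $k(z)\ge c>0$. So $h$ is constant. The other linearized equations are then in conservation form, and integrating them gives the linearized jump conditions. These have rank $7$, since the front is noncharacteristic. The operator $\mathbf b$ has $7$ components, so the two kernels are equal.
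\end{proof}

Under \eqref{nondeg}, the multiple roots of ideal MHD at the front are geometrically regular or totally nonglancing \cite[Lemmas 8.1 and 8.2]{GMWZ3}. We use the following consequence, from \cite{MZ2} and the theory of \cite{Ma}. If the uniform Lopatinski condition holds, the linearized inviscid shock problem with $H^\infty$ data vanishing in the past has an $H^\infty$ solution vanishing in the past. The Lopatinski condition holds here by Corollary~\ref{corZS} and Lemma~\ref{lemRH}.

Let $J(z)$ be smooth, equal to $0$ for $z\le-1$ and to $1$ for $z\ge1$. A \emph{two-scale function} has the form
$$(1-J(z))\,u_-(q,x)+J(z)\,u_+(q,x)+\tilde u(q,z),$$
with $u_\pm$ smooth and $H^\infty$ up to constants, and $\tilde u$ exponentially decaying in $z$. We call $u_\pm$ its \emph{outer part}. When $z=x/\eps$, expansions in powers of $\eps$ with two-scale coefficients are stable under composition and under $\eps\D$. We cut $\tilde u$ off near $x=0$, which causes errors $O(\eps^\infty)$. Let $U^0$ be the two-scale function with outer part $u^0_\pm$, smoothly extended across $x=0$, which equals $W$ at $x=0$.

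The expansion below is of the type used in \cite{GW,GMWZ2,GMWZ4}. We arrange it so that the constraint will hold exactly. Let $\cP(\psi)$ leave $\rho$ and $\bu$ unchanged and map $\hat H=(H_{\rm tg},H_3-\nabla\psi\cdot H_{\rm tg})$ to $H$. Then $\dv_XH=\dv_{y,x}\hat H$.

Define $u^{(0)}$ as follows. Take $\rho$, $\bu$ and $H_{\rm tg}$ from $U^0(q,x,x/\eps)$. Add to $H_{\rm tg}$ an $O(\eps)$ multiple of a bump function of $x$, so that $\int(H_{\rm tg}-H^0_{\rm tg})\,dx=0$. Then, with $\psi=\psi^0$, put
$$\hat H_3=\hat H_3^0-\int_{-\infty}^x\dv_y(H_{\rm tg}-H_{\rm tg}^0)\,dx .$$
The function $u^{(0)}$ is smooth and has a two-scale expansion with leading term $U^0$. Its magnetic field is divergence free, and hence so is the last part of $\cN_\eps(u^{(0)},\psi^0)$. Let $\theta(t)$ equal $0$ for $t\le-T_1/2$ and $1$ for $t\ge0$, and set
$$\mathbf f(\psi)=(1-\theta)\,\cP(\psi)\cP(\psi^0)^{-1}\cN_\eps(u^{(0)},\psi^0).$$
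This forcing vanishes for $t\ge0$. For every $\psi$, its last three components are divergence free in $X$.

\begin{prop}\label{propapp}
For every $M'$ there are finite sums $u^a=u^{(0)}+\sum_{n\ge1}\eps^nU^n(q,x,x/\eps)$ and $\psi^a=\psi^0+\sum_{n\ge1}\eps^n\psi^n$, where the $U^n$ are two-scale functions and $(U^n,\psi^n)=0$ for $t\le-T_1/2$, such that
$$\mathcal R:=\cN_\eps(u^a,\psi^a)-\mathbf f(\psi^a)=O(\eps^{M'})\quad\text{in every }L^\infty_tH^s_\eps .$$
\end{prop}

\begin{proof}
Suppose that $\eps\mathcal R=\eps^nF^n+\eps^{n+1}F^{n+1}+\dots$, where $F^n$ has no outer part. For $n=1$ and $(u^a,\psi^a)=(u^{(0)},\psi^0)$, this follows from the profile equation and the inviscid equations.

Add $\eps^n(U^n,\psi^n)$. This changes $F^n$ by the linearized profile operator applied to $(U^n|_{x=0},d\psi^n)$. It changes the outer part of $F^{n+1}$ by the linearized inviscid operator applied to $(u^n_\pm,\psi^n)$. Nonlinear terms and the change in $\mathbf f$ affect neither of them.

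Solve the linearized profile equation with source $-F^n$ on each half-line, and match at $z=0$ as in Section~\ref{secred}. By Lemma~\ref{lemRH}, this is possible exactly when $(u^n_\pm,\psi^n)$ satisfies the linearized jump conditions with a certain smooth right side, which vanishes in the past. Solve the linearized inviscid problem with this boundary source and with interior source $-F^{n+1}_\pm$. Then solve for the inner part of $U^n$. This replaces $n$ by $n+1$.
\end{proof}

\subsection{Flux coordinates}\label{secflux}

On each side of the front, the ideal equations imply
$$[\D_t+\bu\cdot\nabla,\ \rho^{-1}H\cdot\nabla]=0 .$$
Since $H_n\ne0$, near $x=0$ the plane spanned by these two fields has a basis
$$X_0^\pm=\D_t+a_\pm\cdot\D_y,\qquad X_1^\pm=\D_x+b_\pm\cdot\D_y .$$
The commutator of $X_0^\pm$ and $X_1^\pm$ lies in the plane and has no $\D_t$ or $\D_x$ component, so it vanishes. At $x=0$,
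$$a_\pm=\bu_{\rm tg}-(w/H_n)H_{\rm tg}$$
is the de Hoffmann--Teller velocity \cite{HT}. The jump conditions for $H$ give $a_+=a_-$.

Define $y'=\mathcal Y(q)$ on $x=0$ by $X_0\mathcal Y=0$ and $\mathcal Y(0,y)=y$. Extend it to each side by $X_1^\pm\mathcal Y_\pm=0$. By commutation, $X_0^\pm\mathcal Y_\pm=0$. Thus $X_0^\pm=\D_t$ and $X_1^\pm=\D_x$ in the coordinates $(t,\mathcal Y_\pm,x)$.

These coordinates have a corner at the front, which we round off on the scale of the layer. Extend $\mathcal Y_\pm$ smoothly across $x=0$, truncate their dependence on $x$ outside a small interval, and put
$$y'=(1-J(x/\eps))\,\mathcal Y_-+J(x/\eps)\,\mathcal Y_+ .$$
Since $\mathcal Y_+-\mathcal Y_-=O(x)$, the first derivatives of $y'$, and $\eps$ times its second derivatives, have the form required of the coefficients in \eqref{defL}. The same is true of the inverse map. In particular the $H^s_\eps$ norms in the two coordinate systems are equivalent.

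\begin{lem}\label{lemflux}
In the coordinates $(t,y',X_3-\psi^a)$, the linearization $\cL$ of \eqref{mhd} at $u^a$ coincides, for $-T_1\le t\le T$, with an operator which satisfies the hypotheses of Theorem~$\ref{thlin}$.
\end{lem}

\begin{proof}
The operator has the form \eqref{defL}; the correctors $U^n$ and $\psi^n$ enter only the remainders. The new $A_j$ are linear combinations of the old ones and of $A_0$, plus terms in the block $A_j^{22}$ which come from the viscosity and vanish at $z=\pm\infty$. So (H1), (H2) and (H4) are preserved.

The operators with coefficients $a^\pm$ are the ideal MHD operators at $u^0_\pm$, in the coordinates $(t,\mathcal Y_\pm,x)$. There the set \eqref{cross} is $\{\tau=\xi_d=0\}$, and the kernel has dimension $5$ on it. Relative to $A_0$, the eigenvalues of the normal form $A_d$ on this kernel are, at $x=0$ and up to a positive factor,
$$w,\qquad w\pm H_n/\sqrt\rho,\qquad w\pm cH_n/\sqrt{\rho c^2+|H|^2}.$$
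They are nonzero by the Lax inequalities and \eqref{nondeg}. The only other multiple roots have $\xi\times H=0$, and they are totally nonglancing \cite[Lemmas 8.1 and 8.2]{GMWZ3}. This gives (H3).

The new equation \eqref{ode} at $x=0$ is obtained from the old one by an invertible linear change of $(\tau,\eta)$ and by multiplication of $v$ by $e^{iz\,j(q,z)\cdot\eta}$, with $j$ real and bounded. This maps decaying solutions to decaying solutions. On bounded sets of $\zeta$ it changes $D$ by factors bounded above and below. So the Evans condition is preserved.

In the new coordinates all the hypotheses are pointwise in $t$. We may therefore extend the coefficients to all times by truncating their dependence on $t$.
\end{proof}

\subsection{Convergence}

We solve \eqref{mhd} with the forcing $\mathbf f(\psi^a)$, in the form $u^\eps=u^a+v$ with $v=0$ for $t\le-T_1/2$. A smooth solution exists locally in time, and it continues as long as $v$ stays small in $H^s$, $s\ge5$ \cite{Ka}. We work in the coordinates of Lemma~\ref{lemflux}. Suppose that $\|v(t)\|_{H^s_\eps}\le\eps^4$ for $t\le t_1\le T$, and take all norms on $t\le t_1$.

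The equation for $v$ can be written as $\cL_vv=-\mathcal R$, where $\cL_v$ is a perturbation of $\cL$ of the kind allowed in Lemma~\ref{lemdamp}. Hence
$$\eps^{1/2}\sup_t\|v(t)\|_{H^s_\eps}+\|v\|_s\ls\|v\|+\eps^{M'}.$$
By Sobolev's inequality, and the equation for $\D_tv$, we also have $\|\cL v\|_3\ls\eps^{M'}+\eps^{3/2}\|v\|_s$. So Corollary~\ref{corcausal} gives $\|v\|\ls\eps^{M'-1/2}+\eps\|v\|_s$. Therefore
$$\sup_{t\le t_1}\|v(t)\|_{H^s_\eps}\ls\eps^{M'-1}.$$
If $M'\ge6$ this improves the assumed bound, and the solution exists up to time $T$.

The function $\mathfrak d=\dv H^\eps$ vanishes in the past. Since the forcing in the induction equation is divergence free, it satisfies $\D_t\mathfrak d+\dv(\mathfrak d\,\bu^\eps)=\eps\mu\Delta\mathfrak d$. So $\mathfrak d=0$. The forcing vanishes for $t\ge0$. Taking $s\ge M$ and $M'\ge2M+6$ completes the proof of Theorem~\ref{main}.\qed

\section{Viscous instabilities}

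The notation in each subsection below is local to it.

\subsection{Proof of Counterexample~\ref{cex}}

The matrix $\diag(1+b^2,1)$ makes \eqref{shear} symmetric dissipative. Freeze the coefficients at $x=0$ and take $\eps=1$. Put $L=\lambda+\eta^2$ and $\beta_{1,2}=\pm\frac12-(\frac14+L)^{1/2}$, so that $\beta_1\beta_2=L$. The decaying solutions are
$$u_1=c_1e^{\beta_1x},\qquad u_2=c_1\frac{b\eta^2}{2\beta_1}\Big(e^{\beta_1x}-\frac{\beta_1}{\beta_2}e^{\beta_2x}\Big)+c_2e^{\beta_2x}.$$
Their boundary data are
$$u_1(0)-u_2(0)=c_1\Big(1+\frac{b\eta^2}{2L}\Big)-c_2,\qquad u_2'(0)=\beta_2c_2 .$$
For $\re\lambda\ge0$, the factor in parentheses is bounded and has real part at least $1$. Also $|\beta_1|\ls|\beta_2|\approx(1+|\lambda|+\eta^2)^{1/2}$. So $|u(0)|+|u'(0)/\beta_2|$ is bounded by $|u_1(0)-u_2(0)|+|u_2'(0)/\beta_2|$. This is the uniform Evans condition of \cite[Section 2.4]{GMWZ3}, at low, medium and high frequencies.

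Now take $\eps=kn^{-3/2}$, with $n$ a large integer. Look for solutions $e^{\lambda t+iny}u(X)$, with $X=\sqrt n\,x$ and $\lambda=\sqrt n(\sigma-k)$. With $g_n=\sqrt n\sin(X/\sqrt n)$ and $h=k/n$, the equations are
$$(\sigma+ig_n)u_1+u_1'-hu_1''=0,\qquad(\sigma+ig_n)u_2-u_2'-hu_2''=-bku_1 .$$
For $\re\sigma>0$ there is a unique $H^1$ solution with $u_1(0)=1$ and $u_2'(0)=0$, and it is analytic in $\sigma$. We need $u_2(0)=1$.

Let $\phi=e^{-\sigma X-iX^2/2}$. The difference $u_1-\phi$ vanishes at $0$ and solves the first equation with a source which tends to $0$ in $L^2$. By the energy estimate, $u_1\to\phi$ in $L^2$, and $u_2$ and $h^{1/2}u_2'$ are bounded in $L^2$. Multiply the second equation by $\phi$ and integrate. Locally uniformly in $\sigma$, we get
$$u_2(0)\to-bkI(\sigma),\qquad I(\sigma)=\int_0^\infty e^{-2\sigma X-iX^2}dX .$$
Rotating the contour and completing the Gaussian integral,
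$$I(\sigma)=e^{-i\pi/4}\Big(\sqrt\pi\,e^{-i\sigma^2}-\int_0^\infty e^{2\sigma e^{-i\pi/4}r-r^2}dr\Big).$$
For $\sigma=\tau^{-1}-i\tau$ and $\tau\to+\infty$, this is $\sqrt\pi\,e^{-2}e^{i(\tau^2-\pi/4)}+o(1)$. So $I(\sigma_*)<0$ for some $\sigma_*$ with $\re\sigma_*>0$. Take $k=\frac12\re\sigma_*$ and $b=-1/(kI(\sigma_*))$. By Hurwitz's theorem, $u_2(0)=1$ at some $\sigma_n\to\sigma_*$. Then $\re\lambda\sim k\sqrt n=k^{4/3}\eps^{-1/3}$.\qed

\subsection{Proof of Theorem~\ref{thinst}}

Let $n$ and $e$ be the directions of $x$ and $y$, and $e'$ the third direction. We consider standing shocks with
$$\rho=1/V,\qquad H=n+Te',\qquad\bu=VH .$$
The mass flux and $H_n$ equal $1$. The jump conditions are $[(1-V)T]=0$ and $[V+c^2/V+T^2/2]=0$. We take $V_\pm$ and $T_+$ as parameters, and these conditions determine $T_-$ and $c$. By changing the units of velocity, density and length, we may prescribe $c$, $\nu$ and $\mu$ at will. We take $\nu=1$ and $\mu=2$. Put
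$$\varpi=V_--V_+,\qquad\omega=V_+-1+V_+^2(1+T_+^2)/c^2 .$$

For parallel shocks, $T=0$, we have $c^2=V_+V_-$, and the shock is slow if $V_+<V_-<1$. Call it \emph{critical} if $\omega=\varpi$, that is, $V_+=V_-(1+V_-)/(1+2V_-)$. This is the curve on which Freist\"uhler, Kleber and Schropp \cite{FKS} found a zero of the Lopatinski determinant at $\lambda=0$. In steps a) to c) we show that, for $V_-$ near $1$, this zero is simple and is the only one. In steps d) and e) we tilt the field, and find that the inviscid and viscous thresholds separate.

We call a mode $e^{\lambda t+i\eta y+\beta x}$ \emph{outgoing} if it decays away from the front for $\re\lambda>0$, or is a limit of such modes. The outgoing spaces are continuous up to $\re\lambda=0$, jointly with the parameters, because all multiple roots are geometrically regular or totally nonglancing \cite{MZ2}. This includes the downstream state in the limit $V_-=1$.

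\medbreak
{\bf a) Parallel shocks.} Let $(\rho q,u,h)$ be the perturbation of $(\rho,\bu,H)$, and $\psi$ that of the front. The $e'$ components decouple. Their outgoing modes satisfy $u-h=\pm V^{-1/2}(Vh-u)$, with opposite signs on the two sides. Both $u-h$ and $Vh-u$ must be continuous, so this part is uniformly stable.

The function $\dv h$ is convected through the front. Indeed $V\dv h=i\eta(Vh_e-u_e)-\lambda h_n$ is continuous, by the jump conditions. It vanishes upstream on outgoing modes, hence also downstream. So we may write $h_n=\eta\phi$, $h_e=i\phi_x$ and $u_e=i(\lambda+V\D_x)\phi$. For a mode with $\phi=e^{\beta x}$, put
$$w=\lambda/\beta,\qquad s=V+w,\qquad N=c^2/(c^2-s^2).$$
The equations give $q=\eta(1-N)\phi$, $u_n=\eta sN\phi$, and
\begin{equation}\label{disp}
\lambda^2(V-s^2)=\eta^2w^2(V-s^2N).
\end{equation}
There is one outgoing root upstream, $w_1=\lambda/\beta_1$, and there are two downstream. Put
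$$\alpha=u_n/V+q-\eta\phi,\qquad F=2u_n+(V+c^2/V)q-V\eta\phi .$$
On a mode, $\alpha=\eta wN\phi/V$ and $F=-\eta w^2N\phi/V$. The linearized jump conditions are
\begin{equation}\label{jump}
[\phi]=0,\qquad c^2[\alpha]=\lambda\varpi\psi,\qquad[(1-V)\phi_x]=-\eta\varpi\psi,\qquad[F]=\varpi\eta\phi .
\end{equation}
The relation \eqref{disp} can be rewritten as
\begin{equation}\label{disp2}
(1-V)\beta=2\lambda+\beta^{-1}\big(\lambda^2/V+\eta^2(1-s^2N/V)\big).
\end{equation}
Eliminating $\psi$ from \eqref{jump} gives $[\mathcal J]=0$, where $\mathcal J=c^2\eta\alpha+\lambda(1-V)\phi_x-2\lambda^2\phi$. By \eqref{disp2}, on a mode,
$$\mathcal J=wL\phi,\qquad L=\big(\lambda^2+(V+c^2)\eta^2\big)/V .$$

\medbreak
{\bf b) The limit $V_-\to1$ along the critical curve.} Then $V_+,c^2\to2/3$ and $\varpi\to1/3$. We claim that $|\beta_1|\to\infty$, uniformly for $|\lambda|^2+\eta^2=1$. A unit outgoing vector $r$ upstream satisfies $(A_dr,r)\le0$. In the limit $A_d\ge0$, so any limit of $r$ lies in $\ker A_d$, where $u_e=h_e\ne0$ and $q=u_n=h_n=0$. If $\beta_1$ stayed bounded, the limiting equations would give $\lambda u_e=\eta u_e=0$. This proves the claim.

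By \eqref{disp2}, the upstream data $(\phi,\alpha,F,(1-V)\phi_x)$ tend uniformly to $(1,0,0,2\lambda)$. So the determinant of \eqref{jump} has a uniform limit. We show that it does not vanish for $\lambda\ne0$.

If $\eta=0$, \eqref{jump} splits. Downstream, $F\ne0$ on the outgoing acoustic mode, and $\phi_x/\phi=-\lambda/(V+\sqrt V)$ on the outgoing transverse mode. So there is no nontrivial solution.

Let $\eta=1$. The limit vanishes exactly when $\mathcal J$ and $F-\phi/3$ are linearly dependent on the downstream outgoing space. Put $k=3\lambda^2/4$, $X=3w$ and $G=2-4X-X^2$. Downstream, $F=-X^2\phi/G$, and \eqref{disp} becomes
\begin{equation}\label{Q}
Q:=kG^2+X^2(3-G)=(k+1)X^4+(8k+4)X^3+(12k+1)X^2-16kX+4k=0 .
\end{equation}

Suppose that $k=-1$, so that $L=0$. The root $\beta=0$ is outgoing, and $\mathcal J\ne0$ on it, while $\mathcal J=0$ on the other outgoing root. Dependence would require $3X^2+G=2(X-1)^2$ to vanish at that root. But $Q(1)=-3$.

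Suppose that $k\ne-1$. Dependence means that the quadratic factor of $Q$ formed by the outgoing roots divides $3X^2+G-\mathfrak hXG$ for some $\mathfrak h$. Now $G$ is prime to $Q$, and
$$Q-(3X^2+G-\mathfrak hXG)=G\,(kG-X^2-1+\mathfrak hX).$$
So the outgoing factor is proportional to the last bracket. Since $Q(0)\ne0$, we have $k\ne1/2$ and
$$Q=\big((k+1)X^2+BX+1-2k\big)\Big(X^2+B'X+\frac{4k}{1-2k}\Big),$$
with the outgoing roots in the first factor. The coefficients of $X^3$ and $X$ show that $k\ne1/8$ and
$$B'=-\frac{32k}{1-8k},\qquad B=\frac{4(1-2k)(1+4k)}{1-8k}.$$
The coefficient of $X^2$ then gives $(16k-5)(1-8k)^2=64(1-2k)^2(1+4k)$. This is $64k^2+32k-23=0$, so $k=(-2\pm3\sqrt3)/8$. In both cases $B<0$, and the roots of the first factor have positive sum and product. Hence they have $\re w>0$.

For the plus sign, $\lambda>0$, and outgoing roots must have $\re w<0$. This is a contradiction. For the minus sign, $\lambda$ is imaginary and $B'>2$, and the second factor has a real root $X<-2$. At this root $s<0$. Since $\beta^2=V(V-2s^2)/(V-s^2)^2$ is negative, $s^2>V/2$. Differentiating $\lambda=(s-V)\beta$ gives
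$$\frac{d\lambda}{d\beta}=-V+\frac{V(3s^2-V)}{2s^3}<0 .$$
So this root is outgoing, which is again a contradiction.

Thus, for any $\lambda_0>0$, critical shocks with $V_-$ near $1$ have no zeros with $|\lambda|\ge\lambda_0|\eta|$.

\medbreak
{\bf c) Small $\lambda$.} Let $\eta=1$. Solve the first three conditions in \eqref{jump} with $\phi(0)=1$, and let $\Delta(\lambda)=[F]-\varpi$. The downstream outgoing roots are near $s=\pm c(V/(V+c^2))^{1/2}$, and they are analytic in $\lambda^2$. Let $\mathcal I(w)$ be the affine function which interpolates $-w^2N/V$ at these roots. Since $[wL\phi]=0$,
$$\Delta(\lambda)=\mathcal I(w_1L_-/L_+)+w_1^2N_-/V_--\varpi .$$
At $\lambda=0$ we have $w_1=0$, and $\mathcal I(w)=\omega+2(1+V_+/c^2)w$. So $\Delta(0)=\omega-\varpi$. For critical shocks, therefore,
\begin{equation}\label{inner}
\Delta=d\,\lambda^2+d'w_1 ,
\end{equation}
where $d$ and $d'$ have limits as $(\lambda,V_-)\to(0,1)$. The limit of $d'$ is $4\cdot\frac56=\frac{10}3$.

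To find that of $d$, use \eqref{Q}. To first order in $k$, the outgoing roots satisfy $X^2+4X+1=-9k/X^2$, and to order zero $X^{-2}=4X+15$. So, at these roots,
$$-X^2/G=-X^2/3+k+O(k^2)=\tfrac13(4X+1)+3k(4X+15)+k+O(k^2).$$
At $X=0$ the right side is $\frac13+46k$. Hence $d\to\frac{69}2$.

Upstream, \eqref{disp} reads $(3+o(1))w_1^2=\lambda^2\big(V_-(1-V_-)-(2+o(1))w_1\big)$. If $\Delta=0$ and $\lambda\ne0$, then \eqref{inner} gives
$$\big(3-2d'/d+o(1)\big)w_1=-(d'/d)\,V_-(1-V_-),\qquad\lambda^2=-(d'/d)\,w_1 .$$
Since $d'/d\to20/207$, $w_1$ is nearly real and negative, and $\lambda$ is nearly real and positive. This contradicts $\re\beta_1\ge0$.

We conclude that, for critical shocks with $V_-<1$ close to $1$, the only zero of the Lopatinski determinant is $\lambda=0$. Moreover $\beta_1(0)>0$ by \eqref{disp2}, so $\Delta'(0)=d'/\beta_1(0)>0$.

\medbreak
{\bf d) Tilting the field.} Let $T=T_+$ be small, so that $T_-=\varsigma T$ with $\varsigma=(1-V_+)/(1-V_-)$. Consider $\lambda=0$ and $\eta=1$. Introduce
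$$\mathbf G=u-h,\qquad\mathbf\Pi=Vh-u-VqH,\qquad P=c^2q/V+H\cdot h .$$
The steady equations for divergence free $h$ include $\D_x\mathbf\Pi=0$ and $\D_x\mathbf G+\nabla P=0$. The linearized jump conditions are
\begin{equation}\label{jump2}
[h_n]=[\mathbf\Pi_n/V]=0,\qquad[\mathbf\Pi-\mathbf\Pi_nH]=0,\qquad[\mathbf G-\mathbf\Pi+Pn]=\varpi(h_nn+i\psi e).
\end{equation}

Upstream there is one decaying mode with $\beta>0$. It has $\mathbf\Pi=0$, $\mathbf G+Pn\parallel e$ and $h_n\ne0$. It and $\psi$ are determined by $[h_n]=0$ and by the $e$ component of the last condition. All the other outgoing modes belong to the crossing block, and have $\beta=0$, $P=0$ and $u_e=0$. The condition $[\mathbf\Pi_e]=0$ removes the one with $h_e\ne0$. For the rest write
$$\mathbf\Pi=\mathbf\Pi_nH+\Phi e',\qquad\mathbf G=\mathbf G_nH+Z\Phi e' .$$
Here $\Phi$ is continuous, and $Z$ describes the outgoing Alfv\'en wave: $Z_-=V_-^{-1/2}$ and $Z_+=-V_+^{-1/2}$. We keep $Z_\pm$ as parameters.

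Upstream only the Alfv\'en wave is outgoing, so $\mathbf\Pi\cdot H=\mathbf G\cdot H=0$. With $\mathbf Y=\mathbf G_n-\mathbf\Pi_n$, this gives
$$\mathbf\Pi_n^-=-\frac{T_-\Phi}{1+T_-^2},\qquad\mathbf Y^-=\frac{(1-Z_-)T_-\Phi}{1+T_-^2}.$$
Downstream both slow waves are outgoing, because $\omega>0$. From $\mathbf G+\mathbf\Pi=(V-1)h-VqH$ and $P=0$ we get
$$\mathbf Y^++2\mathbf\Pi_n^+=\omega h_n-\frac{V_+^2T(1+Z_+)\Phi}{c^2(1-V_+)}.$$

Normalize $h_n=1$ downstream, and solve all the conditions except the $n$ component of the last. Its residual is $\Delta=[\mathbf Y]-\varpi$, which extends the function of step c). The equations to be solved are $\mathbf\Pi_n^+=\mathbf\Pi_n^-V_+/V_-$ and $[\mathbf YT]=(Z_--Z_+)\Phi$. Choose $V_+$ so that $\omega-\varpi=k_*T^2$, for a constant $k_*$. This is possible, since $\D(\omega-\varpi)/\D V_+>0$ at $T=0$. Then $\Phi=\varpi T/(Z_--Z_+)+O(T^3)$, and
\begin{equation}\label{tilt}
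\Delta=T^2\big(k_*-\mathcal K(Z_-,Z_+)\big)+O(T^4),
\end{equation}
where, with the parameters of the critical parallel shock,
$$\mathcal K=\frac{\varpi}{Z_--Z_+}\Big(\varsigma\big(1-Z_--2V_+/V_-\big)+\frac{V_+^2(1+Z_+)}{c^2(1-V_+)}\Big).$$

Let $\mathcal K_\infty$ be the value of $\mathcal K$ for the inviscid $Z_\pm$. Suppose that $k_*>\mathcal K_\infty$ and that $T\ne0$ is small. Then $\Delta(0)>0$. The function $\Delta(\lambda)$ is analytic near $0$ and close to that of step c), so its only small zero is $-(1+o(1))\Delta(0)/\Delta'(0)$. This zero has negative real part. By continuity there is no other zero with $\re\lambda\ge0$. So the shock satisfies the uniform Lopatinski condition.

\medbreak
{\bf e) The viscous problem.} A parallel shock has the gas dynamical profile, which is transversal for the gas dynamical equations \cite{Gi}. Each transverse component of the linearized profile equation reads
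$$\nu u'=u-h,\qquad\mu h'=V(z)h-u,\qquad V(z)<1 .$$
Both ends are saddles, with $uh<0$ on the unstable line and $uh>0$ on the stable line. The cone $uh<0$ is forward invariant, since $(uh)'<0$ on its boundary. So there is no decaying solution, and the profile is transversal for MHD. It therefore persists, as a transversal profile, for small $T$.

Take $\lambda=\sigma\eta^2$ with $\re\sigma>0$, and let $\eta\to0^+$. By the proof of Lemma~\ref{lemloc}, the decaying hyperbolic spaces converge locally uniformly in $\sigma$, and on the crossing block the limit is given by \eqref{model}. In that model the Alfv\'en pair, polarized along $H\times e$, decouples from the other three modes. Those three travel downstream, so they contribute the same spaces as in step d). The Alfv\'en pair satisfies
$$(\sigma/V+\nu)u+\mathbf G'=0,\qquad(\sigma+\mu)h+\mathbf\Pi'=0,\qquad\mathbf G=u-h,\quad\mathbf\Pi=Vh-u .$$
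Its modes have $\mathbf G=Z\mathbf\Pi$, where
$$(\sigma+\mu)Z^2+(\mu-V\nu)Z-(\sigma/V+\nu)=0 .$$
For $\sigma>0$, the positive root $Z_-(\sigma)$ decays upstream and the negative root $Z_+(\sigma)$ decays downstream. As $\sigma\to\infty$,
$$Z(\sigma)=Z(\infty)-\frac{(\mu-V\nu)(1+Z(\infty))}{2\sigma}+O(\sigma^{-2}),$$
where $Z(\infty)$ is the inviscid value.

Write $\mathcal K(\sigma)=\mathcal K(Z_-(\sigma),Z_+(\sigma))$. As $V_-\to1$, we have $\varsigma\to\infty$ and
$$\frac{\mathcal K(\sigma)}{\varsigma}\to-\frac13\,\frac{Z_-+1/3}{Z_--Z_+}.$$
With $\nu=1$, $\mu=2$ and $a=\sqrt{3/2}$, the last fraction equals
$$\frac{4/3}{1+a}-\frac{a+5}{9(1+a)^2\sigma}+O(\sigma^{-2}).$$
So we can fix a large $\sigma_1$, and then $V_-$ near $1$ as in step c), such that $\mathcal K(\sigma_1)>\mathcal K_\infty$. Fix $k_*$ between these two numbers, and then a small $T\ne0$. By step d), the shock satisfies i).

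By \eqref{tilt}, the function $\Delta$ formed with $Z_\pm(\sigma)$ is negative at $\sigma_1$ and positive for large $\sigma$. It is analytic, so it has an isolated zero $\sigma_0>0$. By Lemma~\ref{lemRH}, this function is the limit, as $\eta\to0$, of the residual obtained in the same way from the operator $\mathbf b(\zeta)$ on the decaying hyperbolic modes. The residual is continuous in $\sigma$, and for small $\eta$ it has a nonzero winding number on any fixed small circle about $\sigma_0$. So it vanishes at some $\sigma=\sigma_0+o(1)$. By Section~\ref{secred}, this gives a nonzero decaying solution with $\lambda=\sigma\eta^2$. Negative $\eta$ follow by conjugation.

Finally, $\mathfrak d=\dv h$ decays and satisfies $(\lambda+\mu\eta^2)\mathfrak d+(V\mathfrak d)'=\mu\mathfrak d''$. Multiplying by $\bar{\mathfrak d}/|\mathfrak d|$ and integrating gives $\re\lambda\int|\mathfrak d|\le0$. Thus $\mathfrak d=0$, and ii) is proved.\qed

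\end{document}
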